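\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=30mm,right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Theorem}
\newtheorem*{mcorollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}

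\begin{document}

\title{Lattice Polarized K3 Surfaces through Genus 9 Curves via Hartshorne--Rao Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a certain rank $3$ lattice $\hh$, Bopp and Hoff proved that the moduli space of $\hh$-polarized $K3$ surfaces with a genus $9$ curve is birational to a $\PP^1$-bundle over the universal Brill--Noether variety $\cW^1_{9,6}$. We give a short proof which uses neither computer algebra nor free resolutions. The fiber over $(C,L)$ is the projective line $\PP H^1(\PP^3,\mathscr{I}_C(2))$, where $C$ is embedded by $\omega_C\otimes L^{-1}$, and the $K3$ surface attached to a point of this line is an explicit quartic. We also recover the unbalancedness of the relative canonical resolution.
\end{abstract}

\section{Introduction}

Let $\cW^1_{9,6}$ be the universal Brill--Noether variety of pairs $(C,L)$, where $C$ is a smooth connected complex curve of genus $9$ and $L$ is a line bundle of degree $6$ with $h^0(C,L)\ge 2$. Such pairs can be produced from $K3$ surfaces. Let $\hh$ be the lattice with basis $h_1,h_2,h_3$ and intersection matrix
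$$
\begin{pmatrix}14&16&5\\16&16&6\\5&6&0\end{pmatrix}.
$$
We write $\cF^\hh$ for the moduli space of $\hh$-polarized $K3$ surfaces $(S,\varphi)$, and $H,C,N\in\Pic(S)$ for the images of $h_1,h_2,h_3$ under the primitive embedding $\varphi$. Following \cite{BH17}, we set
$$
\cP^\hh_8=\big\{(S,\varphi,C)\ \big|\ (S,\varphi)\in\cF^\hh,\ H\text{ ample},\ C\in|\varphi(h_2)|\text{ smooth and connected}\big\}
$$
and consider the morphism
$$
\phi:\cP^\hh_8\to\cW^1_{9,6},\qquad (S,\varphi,C)\mapsto\big(C,\OO_C(N)\big).
$$
Our purpose is a simple proof of the main theorem of Bopp and Hoff \cite[Theorem 3.6 and Corollary 3.7]{BH17}.

\begin{mtheorem}[see Theorem \ref{main}]
The morphism $\phi$ is dominant, and $\cP^\hh_8$ is birational over $\cW^1_{9,6}$ to the projectivization of a rank $2$ vector bundle on a dense open subset of $\cW^1_{9,6}$.
\end{mtheorem}

The original proof starts from a \emph{Macaulay2} computation of a relative canonical resolution and of one of its syzygy schemes, together with lattice computations in \emph{Maple}. It then uses the Buchsbaum--Eisenbud structure theorem to reconstruct a $K3$ surface from a syzygy, bounds the fibers of $\phi$, and counts dimensions. We are not aware of another proof in the literature.

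We construct the inverse map directly. For general $(C,L)$, the bundle $\omega_C\otimes L^{-1}$ embeds $C$ in $\PP^3$, and the Hartshorne--Rao module of this curve has dimension $2$ in degrees $2$ and $3$. Since there are four independent linear forms, every element of degree $2$ is killed by two of them. In other words, for every $s\in H^0(C,\OO_C(2))$ there are independent linear forms $x,y$ and cubic forms $f,g$ with $xs=f$ and $ys=g$ on $C$. The desired $K3$ surface is the quartic
$$
xg-yf=0,
$$
polarized by its plane section, the curve $C$ and the line $x=y=0$. Conversely, the surface and the line give back $s=f/x$ modulo quadrics. The one nondegeneracy statement needed comes down to the fact that an elliptic quintic curve lies on no quadric.

The ingredients have precedents. The quartic model $|H-N|$ and the $(-2)$-class $C-H$ appear in \cite[Section 4]{BH17}, where they are studied with the main theorem already in hand. Fortuna, Hoff and Mezzedimi \cite{FHM} use projective models containing an elliptic and a rational curve, and \emph{Macaulay2}, to prove unirationality for many lattices $U\oplus\langle-2k\rangle$. Their results cover $\hh\cong U\oplus\langle-56\rangle$, but for the relation with $\cW^1_{9,6}$ they refer to \cite{BH17}. The rational section $f/x=g/y$ is the simplest instance of unprojection, see Papadakis and Reid \cite[Section 2.3]{PR}. Hartshorne--Rao modules are a familiar tool for parametrizing space curves (see \cite{CR,BS}), and so are $K3$ surfaces with prescribed Picard lattice (see \cite{Kn}). What we add is the identification of the general fiber of $\phi$ with the projectivized degree $2$ part of this module, up to birational equivalence.

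Two further results of \cite{BH17} follow, again without a computer.

\begin{mcorollary}[see Corollaries \ref{unirational} and \ref{unbalanced}]
The spaces $\cP^\hh_8$ and $\cF^\hh$ are unirational. For every complete base point free pencil of degree $6$ on a genus $9$ curve, the second syzygy bundle of the relative canonical resolution is unbalanced.
\end{mcorollary}

Section \ref{prelim} introduces the $\PP^1$-bundle and lists the classical facts that we use. The main theorem is proved in Section \ref{bundle}, and the syzygy bundle is treated in Section \ref{syzygies}.

\section{Preliminaries}\label{prelim}

We work over $\mathbb{C}$. For a vector space $M$, the space of lines in $M$ is denoted by $\PP M$.

\subsection{Space curves of degree 10 and genus 9}

The variety $\cW^1_{9,6}$ is irreducible (see \cite{AC81}), and it dominates $\mathcal{M}_9$ because the Brill--Noether number is $1$. In particular, the curve of a general pair has no nontrivial automorphism.

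Let $\mathcal{U}\subset\cW^1_{9,6}$ be the open set of pairs such that $h^0(C,L)=2$ and $\OO_C(1):=\omega_C\otimes L^{-1}$ embeds $C$ in $\PP^3$ as a curve lying on no cubic surface. Proposition \ref{existence} will show that $\mathcal{U}\neq\emptyset$. For $(C,L)\in\mathcal{U}$, let $V=H^0(C,\OO_C(1))$ be the space of linear forms, and put
$$
M_k=H^0(C,\OO_C(k))/\Sym^kV=H^1(\PP^3,\mathscr{I}_C(k))\qquad(k=2,3).
$$
The curve has degree $10$, so Riemann--Roch gives
\begin{equation}\label{dims}
\dim V=4,\qquad \dim M_2=12-10=2,\qquad \dim M_3=22-20=2.
\end{equation}
Let $\cT$ be the moduli space of triples $(C,L,[m])$ with $(C,L)\in\mathcal{U}$ and $[m]\in\PP M_2$.

\begin{lemma}\label{T}
If $\mathcal{U}\ne\emptyset$, then $\cT$ is irreducible, and over a dense open subset of $\mathcal{U}$ it is the projectivization of a rank $2$ vector bundle.
\end{lemma}

\begin{proof}
For a family $(p:\mathscr{C}\to B,\cL)$ of pairs in $\mathcal{U}$, put $\cA=\omega_p\otimes\cL^{-1}$. By cohomology and base change,
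$$
\cM=\coker\big(\Sym^2p_*\cA\to p_*(\cA^{2})\big)\otimes\det p_*\cL
$$
is a rank $2$ vector bundle whose projectivized fibers are the lines $\PP M_2$. Hence $\cT\to\mathcal{U}$ is open with irreducible fibers, and $\cT$ is irreducible.

Over the locus of curves without automorphisms there is a universal curve. A universal $\cL$ exists \'etale locally, and any two choices are locally isomorphic, by an isomorphism which is unique up to a unit $\lambda$ on the base. Such a unit acts on $\cM$ by $\lambda^{-2}\lambda^2=1$. So the bundles $\cM$ glue to a vector bundle on this locus.
\end{proof}

\subsection{Lattice polarized K3 surfaces}

We refer to \cite{Do96} for the coarse moduli space $\cF^\hh$. Set $A=H-N$ and $Q=C-H$, so that
$$
H=A+N,\qquad C=A+N+Q.
$$
Both $\{A,N,Q\}$ and $\{A,C,Q\}$ are bases of $\varphi(\hh)$. Their intersection matrices are, respectively,
\begin{equation}\label{gram}
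\begin{pmatrix}4&5&1\\5&0&1\\1&1&-2\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}4&10&1\\10&16&0\\1&0&-2\end{pmatrix}.
\end{equation}
We use the following standard facts about a projective $K3$ surface $S$.

\begin{enumerate}
\item[(K1)] Every even lattice of signature $(1,2)$ is the Picard lattice of a projective $K3$ surface \cite[Corollary 2.9]{Mor}. By the local Torelli theorem, a very general small deformation of an $\hh$-polarized $K3$ surface has Picard lattice exactly $\hh$.

\item[(K2)] Let $W$ be the group generated by the reflections in the $(-2)$-classes of $\Pic(S)$. A class of positive square and positive degree is moved into the nef cone by some $w\in W$. Only $w=1$ takes an ample class to an ample class \cite[Chapter 8, \S2]{Huy}.

\item[(K3)] A nef class $A$ with $A^2=4$ is very ample unless some class $D$ has $(D^2,A\cdot D)=(-2,0)$, $(0,1)$ or $(0,2)$. A primitive nef class of square $0$ defines a base point free pencil whose general member is a smooth elliptic curve. See \cite{SD} and \cite[Chapter 2]{Huy}.

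\item[(K4)] A class $D$ of positive degree with $D^2\ge-2$ is effective. If $|D|$ contains a reduced connected curve, then $H^1(S,\pm D)=0$. These follow from Riemann--Roch, Serre duality and the ideal sheaf sequence of the curve.
\end{enumerate}

We call $(S,\varphi,C)\in\cP^\hh_8$ \emph{Picard general} if $\varphi(\hh)=\Pic(S)$. For any triple in $\cP^\hh_8$ we have $H^1(S,C)=0$ by (K4), so the curve $C$ follows every small deformation of $(S,\varphi)$. By (K1), the Picard general triples are therefore dense in $\cP^\hh_8$.

\section{The space $\cP^\hh_8$ as a projectivized vector bundle}\label{bundle}

We first describe the Picard general triples. We then define an injective morphism from an open subset of $\cT$ to $\cP^\hh_8$ and show that it reaches all of them.

\begin{proposition}\label{existence}
Picard general triples exist, and every such triple $(S,\varphi,C)$ has the following properties.
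\begin{enumerate}
\item[(a)] The system $|A|$ embeds $S$ as a quartic in $\PP^3$, the class $Q$ is that of a line disjoint from $C$, and $|N|$ is a base point free pencil of elliptic quintics.
\item[(b)] $H^0(S,3A+Q-C)=0$.
\item[(c)] The pair $(C,L)=\phi(S,\varphi,C)$ lies in $\mathcal{U}$, and $C\subset S\subset\PP^3$ is its embedding by $|\omega_C\otimes L^{-1}|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider any $K3$ surface $S$ with an isometry $\varphi:\hh\xrightarrow{\sim}\Pic(S)$ for which $A$ is nef. Such pairs exist by (K1) and (K2), after changing the sign of $\varphi$ if necessary. For $D=aA+bN+cQ$, the first matrix in \eqref{gram} gives
$$
(A\cdot D)^2-4D^2=24b^2+8c^2+(b+c)^2 .
$$
This number is at least $25$ if $b\neq0$, and it is $9c^2$ if $b=0$. It is never $8$, $1$ or $4$, so $A$ is very ample by (K3). The class $Q$ is effective of degree $1$, hence is a line.

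This line is the only $(-2)$-curve of degree $d\le4$. Indeed, for such a curve $d^2+8\le24$ forces $b=0$, $c=\pm1$ and $d=1$, and then $4a+c=1$ gives $a=0$, $c=1$. Now $N$ is effective of degree $5$. An irreducible curve meeting $N$ negatively would be a $(-2)$-curve properly contained in a member of $|N|$, hence would be $Q$. As $N\cdot Q=1$, the class $N$ is nef, and $|N|$ is an elliptic pencil by (K3).

It follows that $H=A+N$ is very ample. Since $H^1(S,H)=0$, the sequence
$$
0\to\OO_S(H)\to\OO_S(C)\to\OO_Q\to0
$$
shows that $|C|$ is base point free. As $C^2>0$, its general member is smooth and connected by Bertini. This proves existence.

(a) Let $(S,\varphi,C)$ be any Picard general triple. Since $A\cdot H=9>0$, there is $w\in W$ with $w(A)$ nef. The argument above, applied to $w\circ\varphi$, shows that $w(H)$ is ample. So $w=1$, and the argument applies to $\varphi$ itself. The irreducible curves $C$ and $Q$ are disjoint because $C\cdot Q=0$.

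(b) We have $3A+Q-C=2A-N$, so a nonzero section would give a quadric containing a smooth elliptic quintic. But a smooth connected quintic has genus $6$ in a plane, genus $2$ on a quadric cone, and genus $0$ or $2$ on a smooth quadric \cite[IV, Remark 6.4.1]{Har}.

(c) By adjunction, $\omega_C=\OO_C(A+N+Q)=\OO_C(A)\otimes L$. The class $C-A=N+Q$ contains a reduced connected curve, so $H^0(S,A-C)=H^1(S,A-C)=0$. Thus $H^0(S,A)\to H^0(C,\omega_C\otimes L^{-1})$ is bijective, and $h^0(C,L)=2$ by Riemann--Roch. Finally, (b) implies $H^0(S,3A-C)=0$, so $C$ lies on no cubic.
\end{proof}

We come to the construction. Let $(C,L,[m])\in\cT$. By \eqref{dims}, the space
$$
\Ann(m)=\ker\big(V\xrightarrow{\ \cdot m\ }M_3\big)
$$
has dimension at least $2$. Suppose that
\begin{enumerate}
\item[(i)] $\dim\Ann(m)=2$.
\end{enumerate}
Choose a basis $x,y$ of $\Ann(m)$ and a representative $s\in H^0(C,\OO_C(2))$ of $m$. There are unique cubic forms $f,g$ with
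\begin{equation}\label{fg}
xs=f|_C,\qquad ys=g|_C .
\end{equation}
Define
$$
S_m=\{xg-yf=0\}\subset\PP^3,\qquad Q_m=\{x=y=0\}.
$$
Adding a quadric $q$ to $s$ adds $(xq,yq)$ to $(f,g)$ and does not change $xg-yf$. Rescaling $m$ or changing the basis $x,y$ multiplies $xg-yf$ by a nonzero constant. So $S_m$ depends only on $[m]$, and it visibly contains $C$ and $Q_m$. Suppose further that
\begin{enumerate}
\item[(ii)] $S_m$ is a smooth quartic surface.
\end{enumerate}
Then $x,y,f,g$ have no common zero, so $C\cap Q_m=\emptyset$ by \eqref{fg}. Hence the plane section $A$, the curve $C$ and the line $Q_m$ have the second intersection matrix in \eqref{gram}. We obtain a lattice embedding
$$
\varphi_m:\hh\to\Pic(S_m),\qquad (h_1,h_2,h_3)\mapsto(C-Q_m,\ C,\ C-Q_m-A).
$$
Our last condition is that
\begin{enumerate}
\item[(iii)] $\varphi_m$ is primitive and $\varphi_m(h_1)$ is ample.
\end{enumerate}
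Let $\cT^\circ\subset\cT$ be the set of triples satisfying (i), (ii) and (iii).

\begin{lemma}\label{injective}
The set $\cT^\circ$ is open, and
$$
\psi:\cT^\circ\to\cP^\hh_8,\qquad (C,L,[m])\mapsto(S_m,\varphi_m,C)
$$
is an injective morphism with $\phi(\psi(C,L,[m]))=(C,L)$.
\end{lemma}

\begin{proof}
Consider a family of triples. Condition (i) says that a map of vector bundles is surjective, so it is open. Where it holds, $x,y,s,f,g$ can be chosen regularly, locally on the base, so the $S_m$ and $Q_m$ form algebraic families. Smoothness and ampleness are open conditions. Primitivity in $\Pic(S_m)$ is equivalent to primitivity in $H^2(S_m,\ZZ)$, which is locally constant in a smooth family. So $\cT^\circ$ is open and $\psi$ is a morphism. By adjunction, $\OO_C(C-Q_m-A)=\omega_C(-1)=L$.

The triple $(S_m,\varphi_m,C)$ determines the classes $A$ and $Q_m$, and hence the configuration $C\cup Q_m\subset S_m\subset\PP^3$ up to projective equivalence. Choose equations $x,y$ of the line. As they are coprime, an equation $xg-yf$ of the surface determines $(f,g)$ up to adding $(xq,yq)$ with $q$ a quadric. So the configuration determines $s=(f/x)|_C$ up to scalars and quadrics, that is, it determines $[m]$. Thus $\psi$ is injective.
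\end{proof}

\begin{lemma}\label{image}
Every Picard general triple $(S,\varphi,C)$ lies in the image of $\psi$.
\end{lemma}

\begin{proof}
We use the model of Proposition \ref{existence}; in particular $(C,L)\in\mathcal{U}$. Write $Q=\{x=y=0\}$. Since $Q\subset S$, the equation of $S$ has the form $xg-yf$ with cubic forms $f,g$. Consider the rational section
$$
\sigma=\frac fx=\frac gy
$$
of $\OO_S(2A)$. It belongs to $H^0(S,2A+Q)$, because $x,y$ generate the ideal of $Q$. It does have a pole along $Q$, since otherwise $f=x\sigma$ and $g=y\sigma$ would vanish on $Q$ and $S$ would be singular.

As $C\cap Q=\emptyset$, the restriction $s=\sigma|_C$ is a regular section of $\OO_C(2)$. Let $m\in M_2$ be its class. Then \eqref{fg} holds, so $x,y\in\Ann(m)$. Conversely, let $z\in\Ann(m)$, say $zs=h|_C$ for a cubic form $h$. The section $z\sigma-h\in H^0(S,3A+Q)$ vanishes on $C$, so it is zero by Proposition \ref{existence}(b). Hence $z\sigma$ has no pole along $Q$, which means that $z\in\langle x,y\rangle$.

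Therefore $\Ann(m)=\langle x,y\rangle$. In particular $m\neq0$ and (i) holds. By construction $S_m=S$, $Q_m=Q$ and $\varphi_m=\varphi$. So (ii) and (iii) hold as well, and $\psi(C,L,[m])=(S,\varphi,C)$.
\end{proof}

\begin{theorem}\label{main}
The morphism $\phi:\cP^\hh_8\to\cW^1_{9,6}$ is dominant, and $\psi$ is a birational equivalence between $\cT$ and $\cP^\hh_8$ over $\cW^1_{9,6}$. In particular, $\cP^\hh_8$ is birational to a Zariski locally trivial $\PP^1$-bundle over a dense open subset of $\cW^1_{9,6}$.
\end{theorem}

\begin{proof}
By Proposition \ref{existence} and Lemma \ref{image}, the open sets $\mathcal{U}$ and $\cT^\circ$ are nonempty. By Lemma \ref{T}, the space $\cT^\circ$ is irreducible and dominates $\cW^1_{9,6}$. This projection equals $\phi\circ\psi$, so $\phi$ is dominant. The image of $\psi$ contains the dense set of Picard general triples. Hence $\cP^\hh_8$ is irreducible, and $\psi$ is dominant and injective. In characteristic zero such a morphism is birational. The last assertion now follows from Lemma \ref{T}.
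\end{proof}

\begin{corollary}\label{unirational}
Both $\cP^\hh_8$ and $\cF^\hh$ are unirational.
\end{corollary}

\begin{proof}
The variety $\cW^1_{9,6}$ is unirational by \cite{AC81}. By Theorem \ref{main} so is $\cP^\hh_8$, which dominates $\cF^\hh$.
\end{proof}

\begin{remark}
Fix a general pair $(C,L)$, a linear lifting $M_2\to H^0(C,\OO_C(2))$ and a linear retraction $r:H^0(C,\OO_C(3))\to\Sym^3V$. The equation $x\,r(ys)-y\,r(xs)$ of $S_m$ is bilinear in $x\wedge y$ and $m$. Moreover, $x\wedge y$ is given by the $2\times2$ minors of the map $V\to M_3$, which are quadratic in $m$. So the quartics $S_m$ are parametrized by cubic forms on $\PP M_2$. This agrees with the plane cubic found by computer in \cite[Proposition 4.2]{BH17}. We do not revisit the rank $4$ lattice attached there to its node.
\end{remark}

\section{The second syzygy bundle}\label{syzygies}

Let $(C,L)\in\cW^1_{9,6}$ be such that $|L|$ is a base point free pencil, as the definition of the relative canonical resolution requires, and let $u:C\to\PP^1$ be the associated cover. Then $u_*\omega_C=\cE\oplus\OO_{\PP^1}(-2)$ with $\cE$ of rank $5$ and degree $4$. The curve embeds in the $\PP^4$-bundle $\pi:X=\operatorname{Proj}\Sym\cE\to\PP^1$, whose tautological class we denote by $\xi$. By \cite[Corollary 4.4]{Sch} there are vector bundles $N_i$ on $\PP^1$ and a resolution
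$$
0\to\pi^*N_4(-6\xi)\to\pi^*N_3(-4\xi)\to\pi^*N_2(-3\xi)\to\pi^*N_1(-2\xi)\to\OO_X\to\OO_C\to0 .
$$
Twisting by $2\xi$ and $3\xi$ and pushing forward gives exact sequences
\begin{gather}
0\to N_1\to\Sym^2\cE\to u_*(\omega_C^2)\to0,\label{two}\\
0\to N_2\to N_1\otimes\cE\to\Sym^3\cE\to u_*(\omega_C^3)\to0.\label{three}
\end{gather}
Hence $N_1$ has rank $9$ and degree $6$, while $N_2$ has rank $16$ and degree $16$. So $N_2$ is balanced if and only if $N_2\cong\OO_{\PP^1}(1)^{\oplus16}$.

\begin{corollary}\label{unbalanced}
For every such pair, $h^0(\PP^1,N_2(-2))\ge2$. In particular, $N_2$ is unbalanced.
\end{corollary}

\begin{proof}
By \eqref{two} and \eqref{three}, the bundles $N_2$ of a family of pairs form a vector bundle, so $h^0(N_2(-2))$ is upper semicontinuous. By Theorem \ref{main}, the pairs coming from Picard general triples $(S,\varphi,C)$ are dense. It suffices to treat these.

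We have $H^0(S,A-N)=0$ because $A\cdot(A-N)<0$, and $H^1(S,A-N-C)=H^1(S,-2N-Q)=0$ by (K4). Thus $H^0(\cE(-2))=H^0(\OO_C(A-N))=0$. Since $H^0(\cE(-1))=V$, it follows that $\cE=\OO_{\PP^1}(1)^{\oplus4}\oplus\OO_{\PP^1}$. Therefore
$$
h^0\big(N_1\otimes\cE(-2)\big)\ge4\chi(N_1(-1))=24,\qquad h^0\big((\Sym^3\cE)(-2)\big)=50 .
$$

We claim that the map
$$
\rho:H^0\big((\Sym^3\cE)(-2)\big)\to H^0(C,\omega_C^3\otimes L^{-2})=H^0(C,\omega_C(2))\cong\mathbb{C}^{28}
$$
is surjective. Its image contains that of $\Sym^2V\otimes H^0(C,\omega_C)$. Now $H^1(S,C-A)=0$ by (K4), and $H^2(S,C-2A)=0$ because $A\cdot(2A-C)<0$. So $\OO_S(C)$ is $0$-regular on $\PP^3$, and by Mumford's theorem \cite[Theorem 1.8.3]{Laz} the multiplication map
$$
\Sym^2V\otimes H^0(S,C)\to H^0(S,C+2A)
$$
is surjective. Its target restricts onto $H^0(C,\omega_C(2))$ since $H^1(S,2A)=0$. This proves the claim.

By \eqref{three}, the space $H^0(N_2(-2))$ is the kernel of a map $H^0(N_1\otimes\cE(-2))\to\ker\rho$. The source has dimension at least $24$ and the target has dimension $22$.
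\end{proof}

\end{document}
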